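\documentclass[11pt,preprint,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Exact charged Higgs reconstruction in the single top production channel with a hadronic $\tau$ at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charged Higgs boson produced in the s-channel appears as a resonance in single top events. In the chain $pp\to H^\pm\to tb\to b\bar b\tau\nu$ with a hadronic $\tau$ decay two neutrinos escape, and existing analyses either treat the $\tau$ jet as the $\tau$ itself or veto it. It is shown that the top and $W$ masses nevertheless fix the resonance mass exactly, up to two solutions for each b-jet assignment. The ambiguity is resolved by placing the top quark on the same side of its b-jet, in rapidity, as the $\tau$ jet. The success probability of this rule is derived in closed form for an arbitrary production mechanism. Before acceptance cuts it is 82.2\% for an unpolarized top quark of any momentum, and above 76\% for any polarization. No boost invariant rule that uses only the direction of the $\tau$ can exceed 86.7\% in the unpolarized case. As a consequence, for top backgrounds of any shape, the $\tan\beta$ reach is on average within a factor 1.37 of that of a mass window search in which both neutrinos are observed, and within $\sqrt2$ under arbitrary cuts if both solutions are kept. The results are analytic and hold at parton level. No detector simulation is performed.
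\end{abstract}
\maketitle

\section{Introduction}

The 125 GeV boson found by ATLAS and CMS \cite{atlas,cms} behaves so far like the Higgs boson of the Standard Model (SM), but nothing restricts the scalar sector to one doublet. A second doublet, as in the Two Higgs Doublet Model (2HDM) \cite{2hdm} and the Minimal Supersymmetric Standard Model (MSSM), brings a pair of charged scalars $H^\pm$. Above the top mass they decay readily to $tb$. If they are produced by $cs$ or $cb$ fusion, they give a resonance in s-channel single top production.

This resonance was studied in the electron and muon final states by Hashemi \cite{hashemi}, with the $cb$ contribution added in \cite{offdiag}, and in the all jets final state in \cite{hadronic}. Kausar and Ahmed \cite{ka} treated the hadronic $\tau$ final state and reported $5\sigma$ sensitivity for $\tan\beta>15$ at 3000 fb$^{-1}$. They obtain the neutrino momentum from the $W$ mass as if the $\tau$ jet were the whole $\tau$, and their top mass window then keeps only 57\% to 21\% of the signal between 200 and 400 GeV. The recent CMS search for this resonance \cite{cmstb} uses the same constraint for electrons and muons, takes the solution with the smaller $|p_z^\nu|$, and vetoes hadronic $\tau$ decays.

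Mass shell constraints in top decay have a long history. Betchart, Demina and Harel \cite{bdh} solved the top and $W$ constraints for a single neutrino. Papaefstathiou and Sakurai \cite{ps} applied such constraints to resonances decaying to top quarks and $\tau$ leptons. For $t\to b\tau\nu$, CDF used a numerical scan over the directions of both neutrinos \cite{cdf}. The closest idea is that of Gross and Vitells \cite{gv}, who imposed the top mass on a system of several neutrinos to obtain a transverse mass with an endpoint at the mass of a light $H^\pm$.

The objective of this article is to obtain an exact mass peak in the hadronic $\tau$ channel and to establish how much the two neutrinos cost. The two solutions, Eq.~(\ref{sol}), follow from an elementary use of the same constraints. The main results are the exact probability of choosing the right one, Eq.~(\ref{main}), the upper limit on competing rules, Eq.~(\ref{upper}), and the bound on the loss of significance, Eq.~(\ref{lumi}). To our knowledge these have not been given before.

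Searches for $H/A\to\tau\tau$ now exclude large $\tan\beta$ at 200 to 400 GeV in the standard MSSM benchmarks \cite{tautau}. The variable $\tan\beta$ is kept here for comparison with \cite{ka}. The results do not depend on the model, and they apply equally to the general 2HDM tested in \cite{cmstb}. The following sections describe the signal, the reconstruction and its efficiency, and the resulting significance.

\subsection{Collider Analysis}

The signal is $H^+\to t\bar b$ followed by $t\to bW^+$, $W^+\to\tau^+\nu$ and $\tau^+\to h\bar\nu$, together with the conjugate chain. Here $h$ is the visible $\tau$ jet. Particle names denote four-momenta, $b_1$ is the b-jet from the top quark, $b_2$ is the other b-jet, and $M$ is the $tb$ invariant mass. The backgrounds are $t\bar t$, single top and $W$+jets production.

The following assumptions are made unless stated otherwise. The top quark and the $W$ are on shell, the momenta are measured exactly, and the missing transverse momentum $\vec p_T^{\rm \,miss}$ comes from the neutrinos of this top decay. The production mechanism, parton densities and initial state radiation are arbitrary. Probabilities are computed with the tree level SM top decay in the limit $m_b,m_\tau\to0$. In this limit $h=x\tau$, and the energy fraction $x$ has a density $f(x)$ which is independent of the other variables \cite{bhm}. We use $m_t=172.5$ GeV, $m_W=80.4$ GeV and
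\be
\rho=\frac{m_W}{m_t}=0.4661,\qquad r=\rho^2,\qquad K=t\cdot b_1=\frac{m_t^2+m_b^2-m_W^2}{2}.
\ee

Let $\vec s$, with $|\vec s\,|\le1$, be the top polarization, and let $\vec n_i$ denote directions in the top rest frame. The squared decay amplitude is proportional to $(b_1\cdot\nu)(t\cdot\tau)(1+\vec s\cdot\vec n_\tau)$ \cite{jk}. For an antitop the sign of $\vec s$ is reversed. Phase space is flat in $\zeta=b_1\cdot\tau/K\in[0,1]$ and in the orientation of the decay. Since $b_1\cdot\nu=K(1-\zeta)$ and $2t\cdot\tau=m_t^2[r+(1-r)\zeta]$, the normalized distribution is
\be
q(\zeta)\,(1+\vec s\cdot\vec n_\tau)\,d\zeta\,d\mu,\qquad
q(\zeta)=\frac{6(1-\zeta)[r+(1-r)\zeta]}{1+2r},
\label{decay}
\ee
where $d\mu$ is the uniform probability measure on orientations. The angle $\theta$ between $\vec n_1$ and $\vec n_\tau$ is fixed by $\zeta$:
\be
\sin^2\frac\theta2=\frac{m_t^2\,b_1\cdot\tau}{2(t\cdot b_1)(t\cdot\tau)}=\frac{\zeta}{r+(1-r)\zeta}.
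\label{theta}
\ee

In the decay of a scalar the top quark and the $\bar b$ have equal helicities. For the Type II couplings this gives
\be
\vec s=-\lambda_t\,\vec n_2,\qquad
\lambda_t=\frac{m_t^2\cot^2\beta-m_b^2\tan^2\beta}{m_t^2\cot^2\beta+m_b^2\tan^2\beta},
\label{pol}
\ee
so that $\lambda_t\simeq-1$ at large $\tan\beta$.

\subsection{Event Selection strategy}

Events with two b-jets and one $\tau$ jet are processed as in Table~\ref{steps}. No top mass window is applied.

\begin{table}[h]
\begin{tabular}{|l|l|}
\hline
Step & Prescription\\
\hline
b-jet assignment & try each b-jet as $b_1$\\
Top transverse momentum & $\vec t_T=\vec b_{1T}+\vec h_T+\vec p_T^{\rm \,miss}$\\
Top rapidity & $y_t^\pm=y_1\pm D$, Eq.~(\ref{sol})\\
Choice of solution & side rule, Eq.~(\ref{rule}), or keep both\\
Charged Higgs mass & Eq.~(\ref{mass})\\
\hline
\end{tabular}
\caption{The reconstruction procedure. An event gives at most two candidates with the side rule, and at most four without it.\label{steps}}
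\end{table}

\paragraph*{The two solutions.}
The transverse momentum $\vec t_T$ is measured, whatever the number of neutrinos. Write $m_{Tt}$, $m_{T1}$, $m_{T2}$ for the transverse masses of $t$, $b_1$, $b_2$, and $y_t$, $y_1$, $y_2$ for their rapidities. The condition $(t-b_1)^2=m_W^2$ reads
\[
m_{Tt}m_{T1}\cosh(y_t-y_1)-\vec t_T\cdot\vec b_{1T}=K .
\]
Hence
\be
y_t^\pm=y_1\pm D,\qquad \cosh D=\frac{K+\vec t_T\cdot\vec b_{1T}}{m_{Tt}m_{T1}},
\label{sol}
\ee
and the mass candidates are
\be
M_\pm^2=m_t^2+m_b^2+2m_{Tt}m_{T2}\cosh(y_t^\pm-y_2)-2\vec t_T\cdot\vec b_{2T}.
\label{mass}
\ee
For the correct assignment $D$ is real and one of $M_\pm$ equals $M$. This holds for any $m_b$ and $m_\tau$, with no collinear approximation. Moreover $\vec h_T$ cancels in $\vec h_T+\vec p_T^{\rm \,miss}$, so $M_\pm$ do not depend on the $\tau$ energy scale or decay mode.

Boosting the decay $\tau\to h\bar\nu$ to the rest frame of $W_\pm=t_\pm-b_1$ gives the allowed range of the energy of $h$:
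\be
\frac{m_h^2}{m_\tau^2}+\frac{m_\tau^2}{m_W^2}\le x_\pm\equiv\frac{2W_\pm\cdot h}{m_W^2}\le1+\frac{m_h^2}{m_W^2}.
\label{xrange}
\ee
A candidate outside this range is unphysical and may be discarded.

\paragraph*{Comparison with the $W$ mass method.}
The method of \cite{ka} constructs a vector $W'$ of mass $m_W$ with $\vec W'_T=\vec W_T$ and $(W'-h)^2=0$. For $h=x\tau$ its rapidity $y'$ obeys
\be
\cosh(y'-y_\tau)=\frac{m_W^2/(2x)+\vec W_T\cdot\vec\tau_T}{m_{TW}\,|\vec\tau_T|}.
\ee
The true $W$ obeys the same equation with $x$ replaced by 1, so $W'$ always lies too far from the $\tau$. Now fix all variables except $x$. The mass $(W'+b_1+b_2)^2$ is a linear function of $\cosh(y'-y_{bb})$, where $y_{bb}$ is the rapidity of $b_1+b_2$. It takes a given value for at most two values of $y'$, and therefore of $x$. Since $x$ has a continuous distribution, the fraction of signal in any window tends to zero with the width of the window, even for an ideal detector.

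\paragraph*{The side rule and its efficiency.}
Of the two solutions we choose
\be
y_t=y_1+D\,{\rm sign}(y_\tau-y_1),
\label{rule}
\ee
where $y_\tau$ is the pseudorapidity of the $\tau$ jet. The rule makes no reference to $M$.

Let $v=|\vec t_T|/m_{Tt}$, and take the $x$ axis along $\vec t_T$. The top rest frame is reached by a boost along the beam to $y_t=0$, followed by a boost of velocity $v$ along $x$.

\medskip
\noindent\emph{For every top momentum and polarization, and before cuts on the top decay products, the rule (\ref{rule}) applied to the correct b-jet returns the true top momentum with probability}
\be
P=\frac12+\frac{4+5\rho+6\rho^2+3\rho^3}{8(1+\rho)^2(1+2\rho^2)}+\frac{3\rho}{16(1+2\rho^2)}\,v s_x
=0.8218+0.0609\,v s_x .
\label{main}
\ee
\emph{In particular $0.76<P<0.89$ for every production mechanism.}
\medskip

To prove this, note that a massless particle with rest frame direction $\vec n$ has
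\be
\tanh(y-y_t)=\frac{n_z}{\gamma(1+vn_x)},\qquad\gamma=(1-v^2)^{-1/2}.
\label{rap}
\ee
The rule fails precisely when $y_1$ lies between $y_t$ and $y_\tau$. Let $A$ be the event $n_{1z}n_{\tau z}>0$, and let $\chi={\rm sign}(|y_\tau-y_t|-|y_1-y_t|)$. The indicator of failure is then $1_A(1+\chi)/2$.

Fix $\theta$, put $c=\cos(\theta/2)$ and $\sigma=\sin(\theta/2)$, and write
\be
\vec n_\tau=c\,\vec m+\sigma\vec d,\qquad \vec n_1=c\,\vec m-\sigma\vec d,\qquad \vec k=\vec d\times\vec m .
\ee
Under $d\mu$ the vectors $\vec m,\vec d,\vec k$ form a uniformly oriented orthonormal frame. Denote the average over $d\mu$ by $E$. It has three symmetries.
\begin{enumerate}
\item The map $\vec d\to-\vec d$ exchanges $\vec n_1$ and $\vec n_\tau$. It preserves $1_A$ and reverses $\chi$, so $E[1_A\chi]=0$ and $E[\vec m\,1_A\chi]=0$.
\item The map $(\vec m,\vec d)\to(-\vec m,-\vec d)$ preserves $1_A$, so $E[\vec n_\tau1_A]=0$.
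\item Reflection of the $y$ or the $z$ components of $\vec m$ and $\vec d$ preserves $1_A$ and $\chi$, so $E[\vec d\,1_A\chi]$ points along $x$.
\end{enumerate}
With the weight in Eq.~(\ref{decay}), the failure probability at fixed $\theta$ is therefore
\be
Q(\theta)=\frac12E[1_A]+\frac{\sigma s_x}{2}\,E[d_x1_A\chi].
\label{Q}
\ee

The vector $(m_z,d_z,k_z)$ is uniform on the unit sphere. Write $m_z=R\cos\alpha$ and $d_z=R\sin\alpha$, with $\alpha$ uniform and $R^2=1-k_z^2$. The half $A_+$ of $A$ on which both $z$ components are positive is $c\,m_z>\sigma|d_z|$, that is $\cos\alpha>0$ and $|\sin\alpha|<c$. The other half contributes equally by reflection in $z$. Thus
\be
E[1_A]=\frac2\pi\arcsin c=1-\frac\theta\pi ,
\ee
which is the familiar random hyperplane identity \cite{gw}.

The remaining freedom is a uniform rotation about $z$, which we parametrize by $k_x=R\sin\psi$ and $k_y=R\cos\psi$. The relations $\vec d\cdot\vec k=0$ and $\vec d\times\vec k=-\vec m$ give
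\be
d_x=-\cos\alpha\cos\psi-k_z\sin\alpha\sin\psi .
\ee
On $A_+$, Eq.~(\ref{rap}) and $\vec n_\tau\times\vec n_1=2c\sigma\vec k$ give
\begin{align}
\chi&={\rm sign}\big[n_{\tau z}(1+vn_{1x})-n_{1z}(1+vn_{\tau x})\big]\nonumber\\
&={\rm sign}(d_z+vc\,k_y)={\rm sign}(\sin\alpha+vc\cos\psi).
\end{align}
The average of $\chi\sin\psi$ over $\psi$ vanishes. The average of $\chi\cos\psi$ equals $(2/\pi)[1-\sin^2\alpha/(vc)^2]^{1/2}$ for $|\sin\alpha|<vc$, and is zero otherwise. Since $vc<c$, the boundary $|\sin\alpha|=c$ of $A_+$ does not restrict this range. With $u=\sin\alpha$,
\be
E[d_x1_A\chi]=-2\cdot\frac1{2\pi}\cdot\frac2\pi\int_{-vc}^{vc}du\,\sqrt{1-\frac{u^2}{v^2c^2}}=-\frac{vc}{\pi}.
\ee
Substituting in Eq.~(\ref{Q}),
\be
1-Q(\theta)=\frac12+\frac{\theta}{2\pi}+\frac{v s_x\sin\theta}{4\pi}.
\label{fixed}
\ee

It remains to average over $\zeta$. By Eq.~(\ref{theta}), $\sin\theta=2\rho\sqrt{\zeta(1-\zeta)}/[r+(1-r)\zeta]$, so
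\be
\langle\sin\theta\rangle=\frac{12\rho}{1+2r}\int_0^1d\zeta\,\zeta^{1/2}(1-\zeta)^{3/2}=\frac{3\pi\rho}{4(1+2r)}.
\ee
With $T=\tan(\theta/2)$, Eq.~(\ref{theta}) also gives $\bar\zeta\equiv1-\zeta=1/(1+rT^2)$. The probability that the opening angle exceeds $\theta$ is $[3\bar\zeta^2-2(1-r)\bar\zeta^3]/(1+2r)$. Integrating over $\theta$,
\be
\frac{\langle\theta\rangle}{\pi}=\frac{3J_2-2(1-r)J_3}{1+2r},\qquad
J_n=\frac2\pi\int_0^\infty\frac{dT}{(1+T^2)(1+rT^2)^n}.
\ee
We differentiate
\[
\frac2\pi\int_0^\infty\frac{dT}{(1+T^2)(\xi+rT^2)}=\frac1{\xi+\rho\sqrt\xi}
\]
at $\xi=1$ to obtain
\be
J_2=\frac{2+\rho}{2(1+\rho)^2},\qquad J_3=\frac{8+9\rho+3\rho^2}{8(1+\rho)^3},\qquad
\frac{\langle\theta\rangle}{\pi}=\frac{4+5\rho+6\rho^2+3\rho^3}{4(1+\rho)^2(1+2\rho^2)}.
\ee
Inserting the two averages in Eq.~(\ref{fixed}) proves Eq.~(\ref{main}).

The rule works well because the b-jet and the $\tau$ tend to be far apart in the top frame, with $\langle\theta\rangle=116^\circ$. Since Eq.~(\ref{main}) holds at fixed production kinematics, it survives any cut on $b_2$ or on the recoil. If cuts on the top decay products keep a fraction $\mathcal A$ of the events, the failures cannot grow in number, so $P\ge1-0.24/\mathcal A$.

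\paragraph*{The charged Higgs signal.}
At leading order $\vec b_{2T}=-\vec t_T$, and the polar angle $\Theta$ of the decay in the $H^\pm$ frame is isotropic. In that frame the top velocity is $v_t=(M^2-m_t^2)/(M^2+m_t^2)$. In the top frame $b_2$ has energy $E_2=(M^2-m_t^2)/2m_t$. The relation $b_{2x}=\gamma E_2(v+n_{2x})=-\gamma vm_t$ then gives $n_{2x}=-v/v_t$, and Eq.~(\ref{pol}) gives $vs_x=\lambda_tv^2/v_t$. We average
\[
v^2=1-\frac{1-v_t^2}{1-v_t^2\cos^2\Theta}
\]
over $\cos\Theta$ and use ${\rm artanh}\,v_t=\ln(M/m_t)$. The result is
\be
\langle vs_x\rangle=\lambda_t\left[\frac1{v_t}-\frac{1-v_t^2}{v_t^2}\ln\frac{M}{m_t}\right].
\ee
The corresponding efficiencies are listed in Table~\ref{eff}.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
$m_{H^\pm}$ [GeV] & 200 & 250 & 300 & 400\\
\hline
$\langle vs_x\rangle/\lambda_t$ & 0.098 & 0.243 & 0.354 & 0.513\\
Side rule, $\lambda_t=-1$ & 81.6\% & 80.7\% & 80.0\% & 79.1\%\\
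Side rule, $\lambda_t=+1$ & 82.8\% & 83.7\% & 84.3\% & 85.3\%\\
Both solutions kept & 100\% & 100\% & 100\% & 100\%\\
$W$ mass method & 0 & 0 & 0 & 0\\
\hline
\end{tabular}
\caption{Fraction of signal events with a candidate exactly at the true mass, at leading order and before cuts. The entries do not depend on parton densities or on the collider energy.\label{eff}}
\end{table}

\paragraph*{Weights of the solutions and an upper limit.}
Let $F$ be the production density per unit $d^2t_T\,dy_t$. The decay phase space is proportional to
\[
\frac{d^3b_1}{E_1}\,\delta(t\cdot b_1-K)\,\frac{d^3\tau}{E_\tau}\,\delta(m_W^2-2W\cdot\tau)\,f(x)\,dx .
\]
The integral over $y_t$ gives the two solutions with the same Jacobian, $1/(m_{Tt}m_{T1}\sinh D)$. Substituting $\tau=h/x$ and integrating over $x$ gives $f(x)\,d^3h/(xm_W^2E_h)$. The density of the observed momenta is therefore proportional to
\be
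\frac{1}{m_{Tt}m_{T1}\sinh D}\sum_\pm F(t_\pm)\,\frac{f(x_\pm)}{x_\pm}\,q(\zeta_\pm)\,(1+\vec s\cdot\vec n_\tau)_\pm,
\qquad\zeta_\pm=\frac{b_1\cdot h}{x_\pm K}.
\label{like}
\ee
This is the likelihood of the matrix element method \cite{kondo}, with no integral left. The two terms give the posterior odds of the solutions, and these odds are unchanged by cuts on visible momenta.

\medskip
\noindent\emph{Consider any rule for choosing between the two solutions that uses $b_1$, $\vec t_T$ and the $\tau$ direction, and that is invariant under boosts along the beam. For an unpolarized top quark its success probability obeys}
\be
P_{\rm any}<0.867 .
\label{upper}
\ee

By invariance, $P_{\rm any}$ at fixed $\vec t_T$ does not depend on $y_t$. It may therefore be computed with $F$ flat in rapidity. We integrate Eq.~(\ref{like}) over $E_h=xE_\tau$. This replaces $f(x_\pm)/x_\pm$ by $E_{\tau\pm}^2$, which is proportional to $\zeta_\pm^2$. The observables, taken modulo boosts along the beam, then have the distribution
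\be
d\omega\,[\,p(\zeta_+)+p(\zeta_-)\,],\qquad p(\zeta)=\zeta^2q(\zeta).
\ee
The measure $d\omega$ is purely kinematic. The same computation with $q$ replaced by any function $\phi$ shows that $\int d\omega\sum_\pm\zeta_\pm^2\phi(\zeta_\pm)=\int_0^1\phi\,d\zeta$.

The rapidities of $W_\pm$ are symmetric about $y_1$ and lie on the same sides as $y_t^\pm$. The side rule thus selects the $W$ that is closer in rapidity to the $\tau$. This solution has the larger $E_\tau$, by $2W\cdot\tau=m_W^2$, and so the larger value of $\zeta$, which we call $\zeta_>$.

The function $p$ rises up to the positive root $\zeta_*=0.7315$ of $2r+3(1-2r)\zeta-4(1-r)\zeta^2$, and then falls. Hence $\bar p(\zeta)=p(\min(\zeta,\zeta_*))$ is nondecreasing and satisfies $\bar p\ge p$. It follows that
\begin{align}
P_{\rm any}&\le\int d\omega\,\max_\pm p(\zeta_\pm)\le\int d\omega\,\bar p(\zeta_>)
\le\int d\omega\,p(\zeta_>)+\int d\omega\sum_\pm(\bar p-p)(\zeta_\pm)\nonumber\\
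&=0.8218+\int_{\zeta_*}^1d\zeta\left[\frac{p(\zeta_*)}{\zeta^2}-q(\zeta)\right]=0.8218+0.1742-0.1296 ,
\end{align}
which proves Eq.~(\ref{upper}). The side rule is within 4.5 percentage points of the best rule in this class.

\paragraph*{Signal significance.}
Divide the masses above $m_t$ into bins $j$ of arbitrary widths. As a reference, take a counting search with the same event selection in which both neutrinos are observed, so that every event enters the bin of its true mass. Let $B_j$ be its background in bin $j$, and $S_j$ its signal for a resonance in that bin.

In the real search an event enters each bin in which it has a candidate, which gives counts $\hat S_j$ and $\hat B_j$. With $S/\sqrt B$ as the significance, the real search needs
\be
\Lambda_j=\frac{S_j^2/B_j}{\hat S_j^2/\hat B_j}
\ee
times the luminosity of the reference. Let $P$ be a lower bound on the probability that the true solution of a selected signal event is kept. Let $n$ be the largest number of candidates per event.

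\medskip
\noindent\emph{For any background whose true masses lie above $m_t$, and in particular for top backgrounds of any shape, the average of $\Lambda_j$ with weights $B_j$ obeys}
\be
\langle\Lambda\rangle\le\frac{n}{P^2},
\label{lumi}
\ee
\emph{however narrow the bins are.}
\medskip

Indeed $\hat S_j\ge PS_j$, so $B_j\Lambda_j\le\hat B_j/P^2$. Each event enters at most $n$ bins, so $\sum_j\hat B_j\le n\sum_jB_j$. Summing the first inequality over $j$ gives Eq.~(\ref{lumi}).

If the signal scales as $\tan^2\beta$, the smallest accessible $\tan\beta$ exceeds that of the reference by the factor $\Lambda_j^{1/4}$. By concavity its average is at most $n^{1/4}/\sqrt P$. Table~\ref{cost} gives the values. The $W$ mass method has no such bound. For a narrow resonance on a smooth positive background, its signal fraction per bin tends to zero as the bins shrink, and its $\Lambda_j$ diverges.

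\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
Method & $n$ & $P$ & Luminosity factor & $\tan\beta$ factor\\
\hline
Both solutions, arbitrary cuts & 4 & 1 & $\le4$ & $\le1.42$\\
Side rule & 2 & 0.76 & $\le3.5$ & $\le1.37$\\
Side rule, b-jet assignment known & 1 & 0.76 & $\le1.74$ & $\le1.15$\\
\hline
\end{tabular}
\caption{Average cost of the two unobserved neutrinos. The last two rows assume no cuts on the top decay products.\label{cost}}
\end{table}

\paragraph*{Comparison with the published yields.}
Since no top mass window is needed, the selection of \cite{ka} can be stopped after $\tau$ identification. We multiply the cross sections in its Tables II and III by the first seven efficiencies listed there. At 100 fb$^{-1}$ this gives the signal yields $S$ of Table~\ref{reach}. The $t\bar t$, s-channel, t-channel, $Wjj$, $Wb\bar b$ and $Wc\bar c$ backgrounds are 58.1, 2.9, 16.9, 57.6, 34.1 and 11.2 thousand events, so that $B=1.81\times10^5$.

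Counting alone gives $Z_0=S/\sqrt B$. This already exceeds the final significances of \cite{ka}, a gain which comes only from omitting its later cuts.

Now keep both solutions, and use 21 bins of 10 GeV centred on $200,210,\dots,400$ GeV. The mean background per bin is at most $4B/21<B/5$, whatever its shape. If the signal bin contains a fraction $\epsilon$ of the signal and $\kappa B/5$ background events, then
\be
Z=\epsilon\,Z_0\sqrt{5/\kappa}.
\label{Z}
\ee
The average of $\kappa$ over the bins is below one, and $\epsilon=1$ for a narrow resonance in an ideal detector. The actual values at a given mass have to come from simulation.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
$m_{H^\pm}$ [GeV] & 200 & 250 & 300 & 400\\
\hline
$S$ after $\tau$ identification & 6780 & 6030 & 3270 & 1060\\
\hline
$S/\sqrt B$ from the final yields of \cite{ka} & 11.6 & 7.0 & 3.1 & 1.2\\
$Z_0$, counting only & 16.0 & 14.2 & 7.7 & 2.5\\
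$Z$ if $\epsilon=\kappa=1$ & 36 & 32 & 17 & 5.6\\
\hline
$5\sigma$ reach in $\tan\beta$, final yields of \cite{ka} & 14 & 18 & 27 & 44\\
$5\sigma$ reach in $\tan\beta$, counting only & 12 & 13 & 17 & 30\\
$5\sigma$ reach in $\tan\beta$ if $\epsilon=\kappa=1$ & 8.0 & 8.5 & 11.5 & 20\\
\hline
\end{tabular}
\caption{Significances at $\tan\beta=50$ and 100 fb$^{-1}$, and reach at 3000 fb$^{-1}$ with $S\propto\tan^2\beta$, all in the normalization of \cite{ka}. The rows with $\epsilon=\kappa=1$ are conditional.\label{reach}}
\end{table}

Table~\ref{reach} is a comparison on common inputs and inherits their limitations. These include the absence of trigger effects and systematic errors, which matter because $S/B$ is below 4\% before binning. Two inconsistencies in \cite{ka} should also be noted. Its final $Wjj$ yield is printed ten times larger than the product of its cross section, efficiency and luminosity. We use the efficiencies, and the larger yield would halve $Z_0$ and $Z$. Also, its mass window for 200 GeV, from 114 to 150 GeV, lies below its top mass window, although $m_{\tau\nu bb}\ge m_{\tau\nu b}$. None of Eqs.~(\ref{sol}) to (\ref{lumi}) depends on these inputs.

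\paragraph*{Resolution.}
Suppose the b-jet energies have relative errors $\delta_1$ and $\delta_2$, and $\vec t_T$ has an error $(\delta t_x,\delta t_y)$. In the top frame the mass shell makes the first order shift of $t$ a spatial vector $\vec\eta$. Its transverse part is $\vec\eta_\perp=(\delta t_x/\gamma,\delta t_y)$, and the constraint $t\cdot b_1=K$ requires $\vec n_1\cdot\vec\eta=m_t\delta_1$. Eliminating $\eta_z$ from the variation of $M^2-m_t^2=2t\cdot b_2$ gives
\be
\delta\ln(M^2-m_t^2)=\delta_2-a\,\delta_1-\frac{(\vec n_{2\perp}-a\,\vec n_{1\perp})\cdot\vec\eta_\perp}{m_t},\qquad a=\frac{n_{2z}}{n_{1z}}.
\label{res}
\ee
The distribution of $\vec n_1$ is linear in $\vec n_1$, so $|n_{1z}|$ is uniform on $[0,1]$. For the leading order signal $|n_{2z}|=m_t|\cos\Theta|/m_{Tt}\le|\cos\Theta|$. Hence $|a|>a_0$ has probability at most $1/(2a_0)$, and the jet energy errors are not amplified in at least half of the events. A 20\% error on $M^2-m_t^2$ corresponds to 5 GeV at $M=200$ GeV and to 33 GeV at $M=400$ GeV. With such a resolution $\epsilon$ in Eq.~(\ref{Z}) would be well below one, especially at high mass.

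\section{Conclusion}

The s-channel charged Higgs boson can be reconstructed exactly in the hadronic $\tau$ final state, up to the choice of b-jet and one sign. The rapidity ordering of the $\tau$ jet and the b-jet gives this sign with probability $0.822+0.061\,vs_x$ for every production mechanism. This is within 4.5 points of the limit for boost invariant rules based on the $\tau$ direction in the unpolarized case. Before cuts, 79\% to 85\% of the signal between 200 and 400 GeV falls in an exact peak, whereas the $W$ mass method gives no such peak. For top backgrounds of any shape and under any cuts, the two neutrinos cost on average at most a factor $\sqrt2$ in $\tan\beta$ relative to a mass window search that observes them. The same reconstruction applies to any process whose missing momentum comes from a single decay $t\to b\tau\nu$.

These statements hold at parton level. They do not constitute a detector level discovery contour, and no improvement on the existing experimental limits \cite{cmstb,tautau} is claimed. Finite widths, radiation in the top decay, jet energy resolution and the $\tau$ trigger will reduce the gain over the $W$ mass and transverse mass methods. The size of that reduction has not been determined here.

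\end{document}
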